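\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the Ced\'o--Okni\'nski theorem on solutions of the Yang--Baxter equation of square-free cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ced\'o and Okni\'nski proved that every indecomposable involutive non-degenerate set-theoretic solution of the Yang--Baxter equation of square-free cardinality is a multipermutation solution. We give a short proof by downward induction on the primes dividing the cardinality. The induction takes place inside the permutation group of the given solution. It needs no auxiliary solutions, no structure theory of multipermutation solutions, and no classification in prime degree. The same argument gives Ced\'o and Okni\'nski's description of the permutation brace, and extends part of it to arbitrary cardinalities.
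\end{abstract}

\section{Introduction}

A \emph{solution} is a finite non-empty set $X$ with a map $r\colon X^2\to X^2$, written $r(x,y)=(\sigma_x(y),\gamma_y(x))$, such that all $\sigma_x$ and $\gamma_y$ are bijective, $r^2=\mathrm{id}$, and $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$. The condition $r^2=\mathrm{id}$ gives $\gamma_y(x)=\sigma_{\sigma_x(y)}^{-1}(x)$. The solution is \emph{indecomposable} if its permutation group
\[
G=\langle\sigma_x : x\in X\rangle\le\Sym(X)
\]
is transitive. Identifying $x$ and $y$ whenever $\sigma_x=\sigma_y$ gives a quotient solution $\Ret(X)$, the \emph{retraction} \cite[\S3.2]{ESS}. If $|\Ret^n(X)|=1$, then $X$ is a \emph{multipermutation solution} of level at most $n$. A solution with $|X|>1$ is \emph{simple} if every epimorphism from it onto a solution with more than one point is bijective.

\begin{theorem}[Ced\'o--Okni\'nski {\cite[Theorem 4.5 and Corollary 4.2]{CO}}]\label{main}
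Let $X$ be an indecomposable solution whose cardinality is a product of $n$ distinct primes. Then $X$ is a multipermutation solution of level at most $n$. If $n>1$, then $X$ is not simple.
\end{theorem}

\paragraph{Previous work.}
The case $n=1$ is due to Etingof, Schedler and Soloviev \cite[Theorem 2.13]{ESS}. The bound on the level is attained \cite[\S5]{CO}, and the multipermutation conclusion fails for every cardinality that is not square-free \cite{COpn}. The theorem underlies Dietzel's description of the indecomposable solutions of size $pqr$ \cite{D1}.

To my knowledge, the only previous proof of Theorem~\ref{main} is the one in \cite{CO}. It has four stages.
\begin{enumerate}
\item A normal series of $G$ is constructed, using Galois's description of solvable groups of prime degree (Theorem 3.6 there).
\item The brace structure of $G$ is determined under the assumption that $X$ is multipermutation (Theorem 4.1). This uses the case $n=1$ and a theorem transferring the multipermutation property from a solution to its braces.
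\item Another induction matches the series obtained in the first two stages (Lemma 4.4).
\item From a minimal counterexample, a smaller solution is built on a block system by cabling, in the sense of \cite{LRV}. The preceding stages are applied to it, and the information is lifted back to reach a contradiction (Theorem 4.5).
\end{enumerate}
Each of the last three stages constructs a new solution and verifies the Yang--Baxter equation for it.

\paragraph{What is new.}
We replace stages 2--4 by the short proof of Proposition~\ref{key}, and we need only a weak form of stage 1, without Galois's theorem. The new idea is to keep the solution fixed and treat the factors of the normal series \emph{in decreasing order of their primes}, regardless of their positions in the series. Once the primes larger than $p$ have been treated, $p$ divides the order of just one factor. The Sylow $p$-subgroup is then abelian, and this forces that factor to be a $p$-group, so the induction continues.

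Apart from elementary group theory and the definition of the retraction, we use only two standard facts, valid for all solutions and also used in \cite{CO}: the group $G$ is a brace, and it is solvable. No result of \cite{CO} is assumed. Sections 2--4 contain the whole proof. Section 5 recovers the structure theorem \cite[Theorem 4.1]{CO} as a corollary and gives an extension to arbitrary cardinalities.

\section{Closed normal subgroups}

Let $G\le\Sym(X)$ be a transitive group on a finite set. If $N\trianglelefteq G$, then $G$ permutes the $N$-orbits transitively, so they all have the same length. The kernel of this action is
\[
\overline N=\{g\in G : g(x)\in Nx\text{ for all }x\in X\}.
\]
It is a normal subgroup that contains $N$ and has the same orbits as $N$. Call $N$ \emph{closed} if $\overline N=N$. The subgroups $1$, $G$ and every $\overline N$ are closed. Since $N\le M$ implies $\overline N\le\overline M$, an intersection of closed normal subgroups is closed.

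Fix a maximal chain of closed normal subgroups of $G$,
\begin{equation}\label{chain}
1=K_0<K_1<\dots<K_n=G.
\end{equation}
Let $q_i$ be the number of $K_{i-1}$-orbits contained in one $K_i$-orbit, so that $|X|=q_1\cdots q_n$. This chain is a variant of the one in \cite[Theorem 3.6]{CO}.

\begin{lemma}\label{groups}
For $1\le i\le n$ the following hold.
\begin{enumerate}
\item[(a)] $K_i/K_{i-1}$ embeds in a direct power of $\Sym(q_i)$. In particular, $q_i>1$.
\item[(b)] If $N\trianglelefteq G$ and $K_{i-1}<N\le K_i$, then $q_i$ divides $|N:K_{i-1}|$.
\item[(c)] If $G$ is solvable, then $q_i$ is a prime power.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the set of $K_{i-1}$-orbits.

(a) Since $K_{i-1}$ is closed, $K_i/K_{i-1}$ acts faithfully on $Y$. Its orbits on $Y$ have length $q_i$.

(b) We have $K_{i-1}<\overline N\le K_i$, so $\overline N=K_i$ by maximality of the chain. Thus $N$ and $K_i$ have the same orbits on $X$, and the orbits of $N/K_{i-1}$ on $Y$ have length $q_i$.

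(c) Apply (b) to a minimal normal subgroup $N/K_{i-1}$ of $G/K_{i-1}$ contained in $K_i/K_{i-1}$. By solvability, its order is a prime power.
\end{proof}

\section{The action on an additive Sylow subgroup}

From now on, $G$ is the permutation group of an indecomposable solution $X$. These are the two standard facts we use.
\begin{itemize}
\item \emph{$G$ is a brace} \cite{ESS,R07,CJO}. Precisely, there are an abelian group operation $+$ on $G$ and a homomorphism $\lambda\colon G\to\Aut(G,+)$, $g\mapsto\lambda_g$, such that
\begin{equation}\label{brace}
gh=g+\lambda_g(h),\qquad \lambda_g(\sigma_x)=\sigma_{g(x)}\qquad(g,h\in G,\ x\in X).
\end{equation}
\item \emph{$G$ is solvable} \cite[Theorem 2.15]{ESS}.
\end{itemize}
Group-theoretic terms refer to composition of permutations unless we say ``additive''.

By \eqref{brace}, the neutral elements $0$ and $1$ coincide, and every $\lambda$-invariant additive subgroup $L$ satisfies
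\begin{equation}\label{coset}
gL=g+L\qquad(g\in G).
\end{equation}
In particular, $LL=L$, so $L$ is a subgroup of the finite group $G$. Applied to the additive span of the $\sigma_x$, this shows that the $\sigma_x$ generate $(G,+)$.

For a prime $p$, write $(G,+)=G_p\oplus G_{p'}$, where $|G_p|$ is a power of $p$ and $|G_{p'}|$ is prime to $p$. Let $g_p$ denote the component of $g$ in $G_p$. Both summands are $\lambda$-invariant, so both are subgroups of $G$, and $G_p$ is a Sylow $p$-subgroup. Let
\[
C_p=\{g\in G : \lambda_g(b)=b\text{ for all }b\in G_p\}\trianglelefteq G
\]
be the kernel of the action of $G$ on $G_p$. As usual, a $p'$-group is a group of order prime to $p$, and $O_{p'}(G)$ is the largest normal $p'$-subgroup of $G$.

\begin{lemma}\label{braces}
For every prime $p$ the following hold.
\begin{enumerate}
\item[(a)] $C_p$ is closed.
\item[(b)] $C_p\cap G_{p'}=O_{p'}(G)$.
\item[(c)] If $G_p$ is non-trivial and abelian, then $C_p\cap G_p\ne1$.
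\end{enumerate}
\end{lemma}

\begin{proof}
(a) The elements $s_x=(\sigma_x)_p$ generate $(G_p,+)$, and $\lambda_g(s_x)=s_{g(x)}$ by \eqref{brace}. Let $g\in\overline{C_p}$. For each $x$ there is $c\in C_p$ with $g(x)=c(x)$, so $\lambda_g(s_x)=\lambda_c(s_x)=s_x$. Hence $g\in C_p$.

(b) Put $H=G_{p'}$. By \eqref{coset}, the left cosets of $H$ are the sets $b+H$ with $b\in G_p$. Left multiplication by $g$ sends $b+H$ to $g_p+\lambda_g(b)+H$. So $g$ fixes all these cosets if and only if $g_p=0$ (take $b=0$) and $g\in C_p$. Thus $C_p\cap H$ is the kernel of the action on $G/H$, which is the largest normal subgroup of $G$ contained in $H$. Finally, $H$ contains $O_{p'}(G)$, because $O_{p'}(G)H$ is a $p'$-group and $|G:H|$ is a power of $p$.

(c) The non-trivial $p$-group $G_p$ acts through $\lambda$ on the set $G_p$ and fixes $0$. The number of fixed points is divisible by $p$, so there is a fixed point $z\ne0$. For all $b\in G_p$,
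\[
z+\lambda_z(b)=zb=bz=b+\lambda_b(z)=b+z.
\]
Hence $z\in C_p$.
\end{proof}

These computations have precedents. The one in (a) occurs in the proofs of \cite[Theorems 4.1 and 4.5]{CO}. Versions of the inclusion $O_{p'}(G)\le C_p$ occur in \cite{CO} and \cite[\S2.1]{D2}. Part (c) also follows from \cite[Proposition 3]{CJO}; for the fixed-point argument, compare \cite[\S1]{DPT}.

\section{Proof of the theorem}

Suppose that $|X|>1$ is square-free, and fix a chain \eqref{chain}. By Lemma~\ref{groups}, the $q_i$ are prime powers greater than $1$ whose product is $|X|$. They are therefore the distinct prime divisors of $|X|$, in some order. We write $p_i=q_i$.

\begin{proposition}\label{key}
For each $i$, we have $K_i\le C_{p_i}$, and $K_i/K_{i-1}$ is a $p_i$-group.
\end{proposition}

\begin{proof}
We use downward induction on the size of the prime. Put $p=p_i$, and assume the statement for all $j$ with $p_j>p$.

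\emph{Step 1: $G_p$ is abelian.} For $j\ne i$, the order of $K_j/K_{j-1}$ is prime to $p$. This holds by Lemma~\ref{groups}(a) if $p_j<p$, and by induction if $p_j>p$. So $K_{i-1}$ and $G/K_i$ are $p'$-groups. It follows that $G_p\le K_i$ and that $G_p$ embeds in $K_i/K_{i-1}$, hence in a direct power of $\Sym(p)$. The Sylow $p$-subgroups of $\Sym(p)$ have order $p$, so $G_p$ is elementary abelian. It is non-trivial, because $p$ divides $|X|$ and $G$ is transitive.

\emph{Step 2: $K_i\le C_p$.} The normal subgroup $K_i\cap C_p$ is closed by Lemma~\ref{braces}(a). It contains the normal $p'$-subgroup $K_{i-1}$ by Lemma~\ref{braces}(b). It is strictly larger than $K_{i-1}$, since it contains a non-trivial element of $G_p$ by Lemma~\ref{braces}(c). Maximality of the chain gives $K_i\cap C_p=K_i$.

\emph{Step 3: $K_i/K_{i-1}$ is a $p$-group.} Let $N=K_i\cap G_{p'}$. By Step 2 and Lemma~\ref{braces}(b), we have $N=K_i\cap O_{p'}(G)$. So $N$ is a normal $p'$-subgroup of $G$ lying between $K_{i-1}$ and $K_i$, and Lemma~\ref{groups}(b) forces $N=K_{i-1}$. Therefore $|K_i:K_{i-1}|=|K_iG_{p'}:G_{p'}|$, which is a power of $p$.
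\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
There is nothing to prove if $|X|=1$, so let $n\ge1$. By Proposition~\ref{key}, $K_1$ is a normal $p_1$-subgroup contained in $C_{p_1}$. By Lemma~\ref{braces}(b), it is also contained in $C_p$ for every prime $p\ne p_1$. So $K_1$ acts trivially on $(G,+)$, and
\[
\sigma_{g(x)}=\lambda_g(\sigma_x)=\sigma_x\qquad(g\in K_1,\ x\in X).
\]
Since $K_1\ne1$, this gives $|\Ret(X)|<|X|$. By \eqref{brace}, $G$ permutes the fibres of $x\mapsto\sigma_x$, and it does so transitively. Hence $\Ret(X)$ is indecomposable and its cardinality is a proper divisor of $|X|$. Repeating the argument, we reach a one-point solution after at most $n$ retractions.

Now let $n>1$. If $|\Ret(X)|>1$, the map $X\to\Ret(X)$ shows that $X$ is not simple. Otherwise all $\sigma_x$ equal one permutation, which is an $|X|$-cycle by transitivity. We may then identify $X$ with $\Z/|X|\Z$ so that $r(x,y)=(y+1,x-1)$. Reduction modulo $p_1$ shows that $X$ is not simple.
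\end{proof}

A decomposable solution maps onto the two-point solution $r(x,y)=(y,x)$: send one $G$-orbit to one point and its complement to the other. So there is no simple solution at all of composite square-free cardinality, as stated in \cite{CO}.

\section{Two consequences of the proof}

Recall that an \emph{ideal} of a brace is a $\lambda$-invariant additive subgroup that is normal in the multiplicative group. The \emph{socle} $\Soc$ is the kernel of $\lambda$, and a brace is \emph{trivial} if its two operations coincide. The next corollary contains the second main result of \cite{CO}, Theorem 4.1 there.

\begin{corollary}\label{structure}
Let $X$ be indecomposable of square-free cardinality $|X|>1$, and let $K_i$ and $p_i$ be as in Section 4.
\begin{enumerate}
\item[(a)] The prime divisors of $|G|$ are exactly $p_1,\dots,p_n$. Each $G_{p_i}$ is a trivial brace on an elementary abelian group.
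\item[(b)] $K_i=G_{p_1}\cdots G_{p_i}$ is an ideal, and $K_i/K_{i-1}\le\Soc(G/K_{i-1})$.
\item[(c)] Every closed normal subgroup of $G$ is a Hall subgroup and an ideal. In particular, $\Soc(G)$ is a non-trivial Hall subgroup.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{key} and its proof show that $G_{p_i}$ is elementary abelian of order $|K_i:K_{i-1}|$, and that $G_{p_i}\le K_i\le C_{p_i}$. This gives (a).

By \eqref{coset}, we have $G_{p_1}\cdots G_{p_i}=G_{p_1}+\dots+G_{p_i}$. This $\lambda$-invariant additive subgroup lies in $K_i$ and has the same order. So it equals $K_i$, and $K_i$ is an ideal. For $j\ge i$ we have $K_i\le K_j\le C_{p_j}$, and the images of these $G_{p_j}$ generate $(G/K_{i-1},+)$. This gives (b).

Every closed normal subgroup belongs to some maximal chain \eqref{chain}, so (b) applies to it. The subgroup $\Soc(G)=\bigcap_pC_p$ is closed and contains $K_1$. This gives (c).
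\end{proof}

For general cardinalities, a prime can divide $|G|$ without dividing $|X|$, as Rump showed \cite{R23}. Since our induction starts at the largest prime, it still rules this out for large primes.

\begin{corollary}
Let $X$ be any indecomposable solution. Let $t$ be the largest divisor of $|X|$ of the form $\ell^a$ with $\ell$ prime and $a\ge2$, or $t=1$ if there is none. If a prime $p>t$ divides $|G|$, then $p$ divides $|X|$, and $G_p$ is a trivial brace on an elementary abelian group.
\end{corollary}

\begin{proof}
Fix a chain \eqref{chain}. By Lemma~\ref{groups}(c) and the choice of $t$, those $q_i$ that exceed $t$ are distinct primes. The proof of Proposition~\ref{key} for an index $i$ needs only that $q_i$ is prime and that, for each $j\ne i$, either $q_j<q_i$, or $q_j$ is a larger prime for which the statement is already known. So that proof applies to every $i$ with $q_i>t$.

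Now $p$ divides $|K_i:K_{i-1}|$ for some $i$, and Lemma~\ref{groups}(a) gives $q_i\ge p>t$. Hence $K_i/K_{i-1}$ is a $q_i$-group, so $p=q_i$ divides $|X|$. Steps 1 and 2 show that $G_p$ is elementary abelian and contained in $C_p$.
\end{proof}

For example, if $|X|=4m$ with $m$ odd and square-free, then no prime other than $3$ can divide $|G|$ without dividing $|X|$.

\end{document}
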